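\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{L^1_{\mathrm{loc}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Semi-classical conformal blocks on the whole moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zamolodchikov conjectured that Virasoro conformal blocks exponentiate when the central charge $c=13+6(b^2+b^{-2})$ is large. We prove a global form of this conjecture for the four-point block on the sphere and the one-point block on the torus. As $b^{-2}\to\infty$ in integer steps, the elliptic block $H$ has a limit $\lim b^2\log|H|$ in $\loc$ on the whole nome disc, jointly with the complex momenta. Outside a closed null set the convergence is locally uniform, and the limit gives an accessory parameter of the Heun or Lam\'e equation. In general it is not the continuation of the classical block. It changes branch along curves on which the zeros of $H$ condense, even for unitary weights. The proof uses the Nakajima--Yoshioka blow-up relations as a recursion in $b^{-2}$.
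\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conformal blocks are the special functions of two-dimensional conformal field theory \cite{BPZ}. They are power series determined by the Virasoro algebra. Their behaviour at large central charge connects conformal field theory with Fuchsian equations, Painlev\'e transcendents, gauge theory and three-dimensional gravity.

We study the two blocks with a single modulus: the four-point block on the sphere and the one-point block on the torus. Write
\[
c=1+6Q^2,\qquad Q=b+b^{-1},\qquad \hbar=b^2,\qquad \lambda=b^{-2},\qquad \Delta(x)=\frac{Q^2}{4}-\frac{x^2}{\hbar}.
\]
The internal weight is $\Delta(a)$. The external weights are $\Delta(\mu_j)$, where $\mu\in\C^4$ on the sphere and $\mu=\mu_1\in\C$ on the torus. We let $\xi=(a,\mu)$ range over
\[
\Xi=\{(a,\mu):\im a>0\}\subset\C^d,\qquad d=5\text{ or }2 .
\]
The Liouville spectrum corresponds to $a\in i\R$. Up to an explicit prefactor, each block is a series $H_\lambda(\xi,q)=1+O(q)$ in the elliptic nome (Section~\ref{sec:blocks}). The unit disc $\D$ of the variable $q$ accounts for all tori, and for all sheets of the cross-ratio.

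The semi-classical limit is expected to be governed by the equation
\begin{equation}\label{eq:heun}
(x\partial_x)^2\psi=\big(V(x,q)+E\big)\psi ,
\end{equation}
where $V$ is the elliptic potential \eqref{eq:V}. This is the Heun equation for the sphere and the Lam\'e equation for the torus. We call the accessory parameter $E$ a \emph{Floquet eigenvalue} if some solution is multiplied by $e^{2\pi ia}$ around the annulus $|q|<|x|<1$. At $q=0$ the eigenvalues are $(a+k)^2$, $k\in\Z$. The branch $k=0$ defines the \emph{classical block}
\[
f_0=f_1q+O(q^2),\qquad q\partial_qf_0=a^2-E .
\]
Zamolodchikov's conjecture \cite{Z86} says that $\lambda^{-1}\log H_\lambda\to f_0$.

This cannot be the full answer on $\D$. Eigenvalues collide, so $f_0$ has branch points, while $H_\lambda$ is single-valued. Our main result says that the limit nevertheless exists, and describes it. Put $u_\lambda=\lambda^{-1}\log|H_\lambda|$.

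\begin{theorem}\label{thm:main}
Consider either block. Fix $\lambda_0\in[0,1)$ and let $\lambda\to\infty$ in $\lambda_0+\mathbb N$.
\begin{enumerate}
\item The functions $u_\lambda$ converge in $\loc(\Xi\times\D)$ to a plurisubharmonic function $U$. This function is the same for almost all $\lambda_0$.
\item There is an open set $\Omega\subset\Xi\times\D$, whose complement has measure zero, on which locally $U=\re f$ with $f$ holomorphic. On each compact subset of $\Omega$, the block has no zeros for large $\lambda$, and
\[
\lambda^{-1}\log|H_\lambda|\to\re f,\qquad \lambda^{-1}\,d\log H_\lambda\to df
\]
uniformly. The set $\Omega$ contains $\Xi\times\{0\}$, and near that set $f=f_0$.
\item Everywhere on $\Omega$, the number $E=a^2-q\partial_qf$ is a Floquet eigenvalue of \eqref{eq:heun}.
\item For $q\ne0$, and for a suitable choice of the imaginary constant in $f$,
\begin{equation}\label{eq:exact}
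T_0(\partial_af)=0,\qquad f=\xi\cdot\partial_\xi f+\rho_1\cdot\partial_\mu f+\log T_1(\partial_af).
\end{equation}
Here $T_0,T_1$ are the Fourier series \eqref{eq:T} of $c=1$ blocks. The vector $\rho_1$ is $(-\frac12,0,-\frac12,0)$ on the sphere and $-\frac12$ on the torus.
\end{enumerate}
\end{theorem}

The series $T_0,T_1$ are built from Painlev\'e VI tau functions \cite{GIL,BGG}. The second equation in \eqref{eq:exact} fixes the constant of integration that the monodromy problem leaves free on each component of $\Omega$.

The next result describes the zeros of the block, for every value of the momenta. The first coefficient of the classical block is
\[
f_1=\frac{8(\mu_1^2-\mu_2^2)(\mu_3^2-\mu_4^2)}{\frac14-a^2}\quad\text{(sphere)},\qquad f_1=\frac{(\frac14-\mu_1^2)^2}{2(\frac14-a^2)}\quad\text{(torus)}.
\]

\begin{theorem}\label{thm:zeros}
Fix $\xi\in\Xi$, and let $\mathsf Z_\lambda$ be the counting measure of the zeros of $H_\lambda(\xi,\cdot)$.
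\begin{enumerate}
\item Every sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda(\xi,\cdot)$ converges in $\loc(\D)$ to a locally Lipschitz function $u$. The function $E=a^2-2q\partial_qu$ is a Floquet eigenvalue almost everywhere. Along this subsequence,
\[
\lambda^{-1}\mathsf Z_\lambda\longrightarrow\frac1{2\pi}\,|E^+-E^-|\,\Big|\frac{dq}{q}\Big|\quad\text{on }J,
\]
where $J$ is the countably rectifiable jump set of $E$, and $E^\pm$ are its values on the two sides. For almost every $\xi$, the whole progression $\lambda_0+\mathbb N$ converges and $u=U(\xi,\cdot)$.
\item There is an absolute constant $C$ with the following property. If $r\le\frac12$ and $r|f_1|>C(1+|\xi|^2)$, then neither $u$ nor $U(\xi,\cdot)$ is harmonic in $|q|<r$, and
\[
\liminf_{\lambda\to\infty}\lambda^{-1}\mathsf Z_\lambda(|q|<r)>0 .
\]
\end{enumerate}
\end{theorem}

Since $f_1$ is quartic in $\mu$, the hypothesis of (2) holds for suitable large imaginary $\mu$. Thus the change of branch occurs already in Liouville theory.

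\begin{remark}
We prove convergence along each progression $\lambda_0+\mathbb N$, and we do not exclude a different limit for a null set of $\lambda_0$. By dominated convergence, the $L^1$ distance from $u_\lambda$ to $U$ on a compact set tends to zero on average over unit intervals of $\lambda$. The convergence also holds in $\loc$ on the real parameter spaces of the unitary theory (Corollary~\ref{cor:real}).
\end{remark}

\subsection{Zamolodchikov conjecture}

For formal power series, exponentiation was established in \cite{BDK,GH}. The convergence of $f_0$ near the origin is studied in \cite{Men}. The starting point of this paper is the work of Desiraju, Ghosal and Prokhorov \cite{DGP}. They treat the torus block with real Liouville parameters, near $q=0$ and on the real segment, using the probabilistic construction of \cite{GRSS}. We do not use their results. For the convergence of the blocks themselves at fixed $c$, see \cite{GRSS,LF,BGKRX}.

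Applications to gravity and to thermalization need the block far from $q=0$, often on other sheets. Fitzpatrick and Kaplan \cite{FK} classified the infinitely many solutions of the monodromy problem. Faulkner and Wang \cite{FW} argued, with numerical support, that heavy-light vacuum blocks switch between these solutions and that their zeros line up on anti-Stokes curves. Recent work in this direction includes \cite{XSTW,BLS}. Theorems~\ref{thm:main} and~\ref{thm:zeros} establish this picture for non-real internal momentum. To our knowledge, the existence of the limit beyond the branch points was not known.

The blow-up relations of Nakajima and Yoshioka \cite{NY05} appear among the open directions in \cite{DGP}. Their semi-classical limit is known to relate $c=\infty$ blocks to $c=1$ blocks \cite{Nek,GMS,BGG,BGPT}, and equations of the form \eqref{eq:exact} come from these works. There the exponential form of the block is an input. Here we use the relations to prove it.

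\subsection{Ideas of the proofs}

The Belavin--Polyakov--Zamolodchikov (BPZ) equation gives the bound $|H_\lambda|\le e^{C\lambda}$, and it constrains the derivative of any subsequential limit. It says nothing about the relative size of two exponentials $e^{\lambda f}$ and $e^{\lambda\tilde f}$, because it never compares different values of $\lambda$. It therefore does not locate the curves where the branch changes.

The blow-up relations supply the comparison. They express $H_\lambda$ through translates of $H_{\lambda-1}$, with coefficients that are blocks of central charge close to $1$. We treat them as a Poincar\'e difference system in $(\lambda,\xi)$ and prove an analogue of Perron's theorem \cite{Per}.

For a test function $\varphi$, let $M_\lambda$ be the maximum over a ball of $\log|H_\lambda|-\lambda\varphi$. If $M_\lambda/\lambda$ oscillates, then for every $v$ in some interval the sequence $M_\lambda-v\lambda$ has infinitely many local maxima. Near such a maximum the rescaled block tends to a pure exponential, by Liouville's theorem. The recursion then confines $v$ to a countable set, which is a contradiction. The use of test functions and sup-convolutions is borrowed from viscosity solutions \cite{CIL}. Piecewise harmonic limits of zero distributions were studied in another setting in \cite{BR}.

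\subsection{Outline of the paper}

Section~\ref{sec:blocks} recalls the blocks, the BPZ equation and the blow-up relations. Section~\ref{sec:bounds} proves uniform bounds. In Section~\ref{sec:limit} we show that the limit exists and is pluriharmonic almost everywhere. Section~\ref{sec:deformed} identifies the accessory parameter and proves locally uniform convergence. Section~\ref{sec:cusp} treats small $q$ and completes the proofs.

\subsection{Outlook}

\begin{itemize}
\item We do not determine which branch occupies a given component of $\Omega$. It would be interesting to know whether $f_0$ is valid on all of $\D$ when $a\in i\R$ and the external weights describe cone points.
\item Section~\ref{sec:limit} uses only the bounds, the recursion and a dimension count. It should extend to higher rank and higher genus once these are available.
\item Real $a$, which includes the vacuum block, needs a separate treatment of the Kac poles.
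\end{itemize}

\section{Conformal blocks and blow-up relations}\label{sec:blocks}

In this section we collect the algebraic facts that we need. All series in $q$ are formal. We use
\[
\theta_2=\sum_{n\in\Z+\frac12}q^{n^2},\qquad\theta_3=\sum_{n\in\Z}q^{n^2},\qquad\theta_4=\sum_{n\in\Z}(-1)^nq^{n^2}.
\]

\subsection{Undeformed conformal blocks}

Let $\mathcal F$ be the usual block of the Verma module of weight $\Delta(a)$, and put $\Delta_j=\Delta(\mu_j)$. On the sphere we place $\mu_1,\dots,\mu_4$ at $t,0,1,\infty$, with $t=\theta_2^4/\theta_3^4$ and $q=e^{i\pi\tau}$. On the torus we take $q=e^{2\pi i\tau}$. Following \cite{Z87}, we define $H(\hbar;\xi;q)=1+O(q)$ by
\begin{align}
\mathcal F&=(16q)^{-a^2/\hbar}\,t^{Q^2/4-\Delta_1-\Delta_2}(1-t)^{Q^2/4-\Delta_1-\Delta_3}\,\theta_3^{3Q^2-4\sum\Delta_j}\,H&&\text{(sphere)},\label{eq:Hs}\\
\mathcal F&=q^{-a^2/\hbar}\,\eta(\tau)^{-1}H&&\text{(torus)}.\label{eq:Ht}
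\end{align}
Then $H_\lambda(\xi,q)=H(1/\lambda;\xi;q)$. We use the following standard properties.

\begin{itemize}
\item The coefficients of $H$ are rational functions, polynomial in $\mu$ and even in each component of $\xi$. Their poles lie at $\hbar=0$ and at $2a=\pm(i\hbar+j)$ with integers $i,j\ge1$.
\item The coefficient of $q$ is $8(\Delta_1-\Delta_2)(\Delta_3-\Delta_4)/\Delta(a)$ on the sphere and $\Delta_1(\Delta_1-1)/2\Delta(a)$ on the torus.
\item On the sphere, $H$ is invariant under the permutation $(12)(34)$ of the $\mu_j$.
\item The first field is the identity if $\mu_1=\frac{1+\hbar}2$ and, on the sphere, $\mu_2=a$. Then $\mathcal F=1$ on the sphere and $H=1$ on the torus. We call these values of $\xi$ \emph{trivial points}.
\end{itemize}

\subsection{Deformed conformal blocks}

Let $P(x)=x/(1-x)^2=P(1/x)$ and $(x_1,\dots,x_4)=(1,-1,q,-q)$. On the sphere and the torus respectively, set
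\begin{equation}\label{eq:V}
V=\sum_{j=1}^4\Big(4\mu_j^2-\frac14\Big)\sum_{n\in\Z}P\Big(\frac{q^{2n}x}{x_j}\Big),\qquad V=\Big(\mu_1^2-\frac14\Big)\sum_{n\in\Z}P(q^nx).
\end{equation}
In the variables $x$ and $y=q/x$, the potential is holomorphic in the unit bidisc and vanishes at the origin. Put $\varkappa=2$ on the sphere and $\varkappa=1$ on the torus.

After a prefactor is removed, the block with an extra light degenerate field solves the BPZ equation
\begin{equation}\label{eq:bpz}
(x\partial_x)^2\chi=(V+a^2-\hbar\,q\partial_q)\chi .
\end{equation}
See \cite[Section 2]{FLNO} for the sphere and \cite[Theorem 3.5]{GRSS} for the torus. The deformed block is the series solution
\begin{equation}\label{eq:series}
\chi_a=x^a\sum_{i,j\ge0}c_{ij}x^iy^j,\qquad c_{00}=1 .
\end{equation}
Its coefficients are fixed by the recursion
\begin{equation}\label{eq:D}
D_{ij}c_{ij}=[x^iy^j]\,(Vx^{-a}\chi_a),\qquad D_{ij}=k(k+2a)+\hbar j,\quad k=i-j .
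\end{equation}
Series solutions of this kind are studied in \cite{AL}.

\begin{proposition}[Fusion with a degenerate field]\label{prop:fusion}
Let $a$ avoid the poles above. Put $x=e^{-z}$ and $g_\pm=\frac12\mp\varkappa\mu_1$, and suppose that $2g_\pm\notin\Z$. Then, order by order in $q$,
\[
\chi_a=\sum_\pm C(a,g_\pm)\,z^{g_\pm}\Big(H\big(\hbar;a,\mu\pm\tfrac\hbar2\mathbf e_1;q\big)+O(z)\Big),
\]
where $\mathbf e_1$ is the first basis vector and the brackets are holomorphic at $z=0$. The constants are the connection coefficients of the equation at $q=0$:
\begin{equation}\label{eq:C}
C(a,g)=\frac{2^{-g}\,\Gamma(\frac12-g)\,\Gamma(a+\frac12)\,\Gamma(a+1)}{\sqrt\pi\,\Gamma\big(a+1-\frac{g+g'}2\big)\Gamma\big(a+\frac{1-g+g'}2\big)} .
\end{equation}
Here $g'=\frac12-2\mu_2$ on the sphere and $g'=0$ on the torus.
\end{proposition}

This is the fusion rule of \cite{BPZ}; see also \cite[Section 2]{LN}. At each order in $q$, the deformed block is a finite sum of matrix elements between descendants. By the Ward identities, each of these is a differential operator applied to the hypergeometric matrix element between primaries, so it obeys the same connection formula. The prefactors are recorded in Appendix~\ref{app}.

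\subsection{Blow-up relations}

For $k\in\Z$ define
\[
\Pi_k(x)=\prod_{\substack{i,j\ge1\\ i+j\le k}}(x+i\hbar+j)\quad(k\ge0),\qquad
\Pi_k(x)=\prod_{\substack{i,j\ge0\\ i+j<-k}}(x-i\hbar-j)\quad(k<0).
\]
Let $\alpha_j=\frac{1+\hbar}2-\mu_j$. On the sphere, let $m_1,\dots,m_4$ be the numbers $-\alpha_1\pm\mu_2$ and $-\alpha_3\pm\mu_4$. For $n\in\frac12\Z$ put, on the sphere and the torus respectively,
\[
\ell_n=16^{n^2}\frac{\prod_{j=1}^4\Pi_{\lceil n\rceil}(a+m_j)\,\Pi_{\lceil-n\rceil}(-a+m_j)}{\Pi_{2n}(2a)\,\Pi_{-2n}(-2a)},\qquad
\ell_n=\frac{\Pi_{2n}(2a-\alpha_1)\,\Pi_{-2n}(-2a-\alpha_1)}{\Pi_{2n}(2a)\,\Pi_{-2n}(-2a)} .
\]
For $\kappa\in\{0,1\}$ and a shift $\rho$ of the external momenta, write $\nu=(n,\rho)$ and
\begin{equation}\label{eq:R}
R_\kappa(\rho)=\sum_{n\in\Z+\frac\kappa2}q^{n^2}\ell_n\,H(\hbar-1;\xi+\nu;q)\,H\Big(\frac\hbar{1-\hbar};\frac{\xi+\hbar\nu}{1-\hbar};q\Big).
\end{equation}

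\begin{proposition}\label{prop:blowup}
On the sphere, $R_0(\rho_1)=\theta_4H$ and $R_1(0)=0$. On the torus, $R_0(\rho_1)=\theta_3H$ and $R_1(\rho_1)=\theta_2H$.
\end{proposition}

\begin{proof}
This is a translation of known results. Let $Z$ be the $U(2)$ Nekrasov series with $(\epsilon_1,\epsilon_2)=(\hbar,1)$ and Coulomb parameters $\pm a$. It has four fundamental masses $m_j$ on the sphere, and adjoint mass $\alpha_1$ on the torus. The AGT relation \cite{AFLT,Neg} states, in the two cases,
\[
Z=(1-t)^{2\alpha_1\alpha_3/\hbar}\,t^{\Delta_1+\Delta_2-\Delta(a)}\mathcal F,\qquad Z=\prod_{k\ge1}(1-q^k)^{2\Delta_1-2}H .
\]
Let $\hat Z_\kappa$ be the corresponding series on the blow-up, with first Chern class $\kappa$ times the exceptional curve. Localization \cite{NY05} writes $\hat Z_\kappa$ as the sum \eqref{eq:R} with $Z$ in place of $H$, and with $(t/16)^{n^2}$ in place of $q^{n^2}$ on the sphere. The masses are the same in both charts, which produces the shift $\rho_1$. For $\kappa=1$ on the sphere, the trace of the Coulomb parameters cancels this shift.

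On the torus, the cohomological limit of the main theorem of \cite{KLT} gives
\[
\hat Z_0=\theta_3\prod_k(1-q^k)^{-2}Z,\qquad\hat Z_1=\theta_2\prod_k(1-q^k)^{-2}Z.
\]
On the sphere, $\hat Z_0=Z$ and $\hat Z_1=0$ by the vanishing theorems of \cite[Section 2.1]{NY11}, which allow four flavours in rank two. Indeed, the $j$-th wall-crossing term in \cite[Theorem 1.5]{NY11} loses $j(j+2-2\kappa)>0$ dimensions, and so vanishes. For $\kappa=0$, the moduli space in the first chamber is the original one. For $\kappa=1$, it is birational to a $\mathbb P^1$-bundle on which the integrand is pulled back from the base \cite[Proposition 1.2]{NY11}.

It remains to compare prefactors. For a momentum $x$ with shift $n$, put
\[
(\hbar',x')=\Big(\frac\hbar{1-\hbar},\frac{x+n\hbar}{1-\hbar}\Big),\qquad(\hbar'',x'')=(\hbar-1,x+n).
\]
Then $x'^2/\hbar'+x''^2/\hbar''-x^2/\hbar=-n^2$ and $Q'^2+Q''^2-Q^2=-1$. On the torus the infinite products therefore cancel. On the sphere the powers of $16q/t$ turn $(t/16)^{n^2}$ into $q^{n^2}$. The remaining factors do not depend on $n$, and for $\kappa=0$ they combine to $(1-t)^{1/4}\theta_3=\theta_4$.
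\end{proof}

Apply the sign changes of the $\mu_j$, and on the sphere the permutation $(12)(34)$, to the identity for $R_0$. We obtain finitely many identities, labelled by $\iota\ge1$. Their shifts $\rho_\iota$ are $\pm\frac12$ on the torus, and $(\pm\frac12,0,\pm\frac12,0)$ and $(0,\pm\frac12,0,\pm\frac12)$ on the sphere. In both cases
\begin{equation}\label{eq:span}
\text{the differences }\rho_\iota-\rho_1,\ \iota\ge1,\text{ span }\R^{d-1}.
\end{equation}
The label $\iota=0$ denotes the vanishing relation. It is $R_1(0)=0$ on the sphere and $R_0(\rho_1)/\theta_3-R_1(\rho_1)/\theta_2=0$ on the torus.

We write $q=e^s$ and $\zeta=(\xi,s)$. After division by the theta constants, all the relations take the form
\begin{equation}\label{eq:rec}
\mathbf 1_{\iota\ne0}\,H_\lambda(\xi,s)=\sum_{n\in\frac12\Z}B_{\iota,n}(\lambda;\zeta)\,H_{\lambda-1}\Big(\xi+\frac{\xi+\nu}{\lambda-1},s\Big),\qquad\nu=(n,\rho_\iota).
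\end{equation}

\section{Uniform bounds for conformal blocks}\label{sec:bounds}

The main result of this section covers both kinds of blocks in \eqref{eq:R}: those with small $\hbar>0$ and those with $\hbar$ near $-1$.

\begin{proposition}\label{prop:bound}
Let $r<1$. Let $\mu$ be bounded and let $\im a$ lie in a compact subset of $(0,\infty)$. For real $\hbar$ with $0<|\hbar|\le1$, the series $H$ converges for $|q|\le r$, and
\[
|H(\hbar;\xi;q)|\le\exp\big(C(1+|a|)/|\hbar|\big).
\]
If $a$ is also bounded, the same holds for complex $\hbar$ with $|\hbar|\le1$ and $|\arg\hbar|$ small enough.
\end{proposition}

The proof needs a way to solve \eqref{eq:bpz} in the direction of $x$.

\begin{lemma}\label{lem:transport}
Let $\re g\ge0$. Let $W(z,w)$, $\gamma(w)$ and $F(w)$ be holomorphic for $|z|<2\delta$, $|w|<r$, with $|W|\le L^2$ and $\gamma$ bounded. Then the equation
\[
\partial_z^2\chi=\Big(\frac{g(g-1)}{z^2}+W-\gamma\,\partial_w\Big)\chi
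\]
has a solution $\chi=z^g(F+O(z^2))$ for $|z|\le\delta$ and $|w|\le r'<r$. It satisfies $|z^{-g}\chi|\le Ce^{CL}\sup|F|$ and depends continuously on the data. The constant depends only on $\delta,r,r'$ and $\sup|\gamma|$.
\end{lemma}

\begin{proof}
Define $\mathcal Kz^k=z^{k+2}/\big((k+2)(k+1+2g)\big)$. Then
\[
z^{-g}\chi=\sum_{N\ge0}\big(\mathcal K(W-\gamma\partial_w)\big)^NF .
\]
Use the norm $\sum_k\delta^k\sup_w|F_k|$ for a series $\sum_kF_k(w)z^k$. The $l$-th application of $\mathcal K$ acts on a multiple of $z^{2l-2}$, so it has norm at most $C/l^2$. In the $N$-th term, shrink the $w$-disc by $(r-r')/N$ at each step. By Cauchy's estimate this term is at most
\[
\big(C(L^2+N)\big)^N(N!)^{-2}\sup|F|.
\]
Summing over $N$ gives the claim.
\end{proof}

The cases $g=0,1$ solve the Cauchy problem at a regular point. Hence solutions of \eqref{eq:bpz} continue along any fixed path that avoids the poles of $V$, with the same type of bound.

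\begin{proof}[Proof of Proposition~\ref{prop:bound}]
We use \eqref{eq:bpz} with the potential evaluated at $\mu-\frac\hbar2\mathbf e_1$. Then $H(\hbar;\xi;q)$ is attached to the exponent $g=g_+$ in Proposition~\ref{prop:fusion}.

\step{Step 1: The deformed block.}
For $k=i-j\ne0$ we have $|D_{ij}|\ge c|k|$. For real $\hbar$ this follows by taking imaginary parts. In the complex case it follows because $\arg k(k+2a)$ stays away from $\pi$.

Put $N=i+j\ge1$. For $k\neq0$ we obtain
\[
|\hbar|N\le|k|+2|D_{ij}|+2|k|(|k|+2|a|)\le C(1+|a|)\big(|D_{ij}|+|D_{ij}|^2\big).
\]
The final bound also holds for $k=0$, where $D_{ij}=\hbar N/2$.

Fix $\varrho<1$. Let $K$ be the sum of the absolute values of the terms of $V$ at $x=y=\varrho$. The last inequality gives
\[
K/|D_{ij}|\le\max(1,Y/N),\qquad Y=C(1+|a|)/|\hbar| .
\]
Let $S_N=\varrho^N\sum_{i+j=N}|c_{ij}|$. By \eqref{eq:D},
\[
S_N\le\max(1,Y/N)\max_{l<N}S_l,
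\]
and hence $S_N\le e^Y$. So $x^{-a}\chi_a$ is holomorphic in the unit bidisc, and is $O(e^Y)$ on compact subsets.

\step{Step 2: Extraction of the undeformed block.}
Choose a small circle around $z=0$ that encloses no other pole of $V$ for $|q|\le(1+r)/2$. Step 1 bounds the Cauchy data of $\chi_a$ at the point where this circle meets $z>0$. Apply Lemma~\ref{lem:transport} with $w=q$ and $L=C(1+|a|)$. It continues $\chi_a$ twice around the circle, with the bound $e^{CY}$.

Let $\chi_a^\circ$ denote the continuation after one turn. Proposition~\ref{prop:fusion} gives
\begin{equation}\label{eq:extract}
\big(e^{2\pi ig}-e^{-2\pi ig}\big)\,C(a,g)\,H=\frac1{2\pi i}\oint\big(\chi_a^\circ-e^{-2\pi ig}\chi_a\big)\,z^{-g-1}\,dz .
\end{equation}
Suppose that $2g$ and the arguments of the two Gamma functions in the denominator of \eqref{eq:C} stay at a fixed distance from $\Z$. Then $|C(a,g)|^{-1}\le C(1+|a|)^C$, by Stirling's formula and the reflection formula. This proves the bound for such $g$.

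\step{Step 3: The remaining parameters.}
Around any value of $\mu_1$ there is a circle, of radius between $1$ and $2$, on which the condition of Step 2 holds with a uniform distance. Indeed, only boundedly many points have to be avoided. The coefficients of $H$ are polynomials in $\mu_1$, so the maximum principle completes the proof.
\end{proof}

\begin{corollary}\label{cor:rec}
For $\lambda\ge2$ we have $|B_{\iota,n}(\lambda;\zeta)|\le Ce^{-cn^2}$, locally uniformly in $\zeta$. These coefficients converge locally uniformly as $\lambda\to\infty$, and \eqref{eq:rec} holds as an identity of functions. The family $(u_\lambda)_{\lambda\geq2}$ is relatively compact in $\loc(\Xi\times\D)$. So is its restriction to each slice $q=\mathrm{const}$ or $\xi=\mathrm{const}$.
\end{corollary}

\begin{proof}
Let $0\le\hbar\le\frac12$ and set
\[
I(N)=\iint_{x,y\ge0,\ x+y\le N}\log(x\hbar+y)\,dx\,dy=\tfrac12N^2\log N+c_\hbar N^2 .
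\]
Comparing sums with integrals gives
\[
\log|\Pi_k(x)|\le I(|k|)+O\big((1+|k|)\log(2+|k|)\big)
\]
for bounded $x$. The reverse inequality holds if $\im x$ stays away from $0$.

The leading terms cancel in $\ell_n$. On the torus this is evident, and on the sphere $n^2\log16+8I(|n|)-2I(2|n|)=0$. Thus $\log|\ell_n|\le C(1+|n|)\log(2+|n|)$.

By Proposition~\ref{prop:bound}, $|H(\hbar-1;\xi+\nu;q)|\le Ce^{C|n|}$. The Taylor coefficients of this block are continuous at $\hbar=0$. The last factor in \eqref{eq:rec} is at most $e^{C(\lambda+|n|)}$. Together with the factor $q^{n^2}$, this proves the first assertions.

The functions $u_\lambda$ are locally uniformly bounded above. They vanish at $q=0$. For each $q$ they are bounded below at trivial points, by \eqref{eq:Hs} and \eqref{eq:Ht}. Compactness follows from \cite[Theorem 3.2.12]{Hor}.
\end{proof}

\section{Semi-classical limit of undeformed conformal blocks}\label{sec:limit}

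For $p=(p_a,p_\mu)\in\C^d$ we introduce the symbols of the recursion,
\begin{equation}\label{eq:T}
T_\iota(\zeta,p_a)=\sum_nB_{\iota,n}(\infty;\zeta)\,e^{np_a},\qquad\sigma_\iota(\zeta,p)=e^{\xi\cdot p+\rho_\iota\cdot p_\mu}\,T_\iota(\zeta,p_a).
\end{equation}
The coefficients involve blocks with $\hbar=-1$, that is, with $c=1$. Let $\Lambda$ be the set of pairs $(\zeta,p)$ at which $\sigma_0=0$ and all $\sigma_\iota$ with $\iota\ge1$ have the same non-zero value. We denote this value by $\sigma$. Throughout, $\lambda$ runs through $\lambda_0+\mathbb N$.

\begin{theorem}\label{thm:exist}
For every $s$, the functions $u_\lambda(\cdot,s)$ converge in $\loc(\Xi)$ to a plurisubharmonic function $u^s$. If $\varphi$ is $C^1$ and $u^s-\varphi$ has a local maximum at $\xi$, then
\begin{equation}\label{eq:contact}
(\xi,s,2\partial\varphi(\xi))\in\Lambda,\qquad u^s(\xi)=\log|\sigma(\xi,s,2\partial\varphi(\xi))| .
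\end{equation}
Moreover, $u_\lambda\to U$ in $\loc(\Xi\times\D)$, where $U(\cdot,s)=u^s$ for almost every $s$. The function $U$ is the same for almost all $\lambda_0$.
\end{theorem}

\begin{theorem}\label{thm:pluri}
The open set $\Omega_0$ on which $U$ is pluriharmonic has full measure. Near each of its points with $q\ne0$ we have $U=\re f$, where $f$ is holomorphic, $(\zeta,\partial_\xi f)\in\Lambda$ and $e^f=\sigma(\zeta,\partial_\xi f)$.
\end{theorem}

We will often use the following consequence of Hartogs' lemma \cite[Theorem 3.2.13]{Hor}. Suppose that plurisubharmonic functions $u_k$ converge to $u$ in $\loc$, and that $\varphi$ is continuous. Suppose that the maximum of $u-\varphi$ over a closed ball is attained in the interior. Then the maxima of $u_k-\varphi$ converge to it, and limit points of maximizers are maximizers.

The proofs rest on three lemmas.

\begin{lemma}\label{lem:dim}
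For every $s$, the slice $\Lambda_s$ of $\Lambda$ has complex dimension at most $d$.
\end{lemma}

\begin{proof}
The coefficient $B_{0,1/2}(\infty;\cdot,s)$ is not identically zero, because the block does not vanish at trivial points. So $T_0=0$ is a hypersurface in the $(d+1)$-dimensional space of $(\xi,p_a)$. On $\Lambda$ we have $e^{(\rho_\iota-\rho_1)\cdot p_\mu}=T_1/T_\iota$. By \eqref{eq:span}, these equations leave a discrete set of $p_\mu$ for each $(\xi,p_a)$.
\end{proof}

\begin{lemma}\label{lem:rescale}
Let $\lambda_k\to\infty$, $(\xi_k,s_k)\to\zeta_*=(\xi_*,s_*)$ and $|N_k|\ge e^{-C\lambda_k}$. Suppose that the functions
\[
\Phi_k(w)=H_{\lambda_k}(\xi_k+w/\lambda_k,s_k)/N_k
\]
satisfy $|\Phi_k(w)|\le Ce^{C|w|}$ for $|w|\le\lambda_k/C$, and converge locally uniformly to $\Phi$. Then
\[
\mathbf 1_{\iota\ne0}\,\frac{H_{\lambda_k+1}(\xi_k+w/\lambda_k,s_k)}{N_k}\longrightarrow\sum_nB_{\iota,n}(\infty;\zeta_*)\,\Phi(w+\xi_*+\nu)=\sigma_\iota(\zeta_*,\partial_w)\Phi(w).
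\]
\end{lemma}

\begin{proof}
Use \eqref{eq:rec} with $\lambda=\lambda_k+1$ and divide by $N_k$. For $|n|\le\lambda_k/2C$, the last factor is $O(e^{C|n|})$ by hypothesis. For larger $|n|$, Proposition~\ref{prop:bound} bounds it by $e^{C'(\lambda_k+|n|)}\le e^{C''|n|}$. Corollary~\ref{cor:rec} now gives dominated convergence.
\end{proof}

Fix $s$, a closed ball $\mathcal B\subset\Xi$ and a $C^1$ function $\varphi$ on it. Set
\[
M_\lambda=\max_{\xi\in\mathcal B}\big(\log|H_\lambda(\xi,s)|-\lambda\varphi(\xi)\big),
\]
and let $\xi_\lambda$ be a maximizer. By compactness, $M_\lambda=O(\lambda)$.

\begin{lemma}\label{lem:max}
Let $v\in\R$. Suppose that, along a sequence $\lambda_k\to\infty$, the points $\xi_{\lambda_k}$ tend to an interior point $\xi_*$ of $\mathcal B$ and
\begin{equation}\label{eq:locmax}
M_{\lambda_k\pm1}\le M_{\lambda_k}\pm v+o(1).
\end{equation}
Then $p=2\partial\varphi(\xi_*)$ satisfies $(\xi_*,s,p)\in\Lambda$ and $v=\log|\sigma(\xi_*,s,p)|-\varphi(\xi_*)$.
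\end{lemma}

\begin{proof}
For $j=-1,0,1$ put
\[
\Phi_{k,j}(w)=\frac{H_{\lambda_k+j}\big(\xi_{\lambda_k}+w/(\lambda_k+j),s\big)}{H_{\lambda_k}(\xi_{\lambda_k},s)} .
\]
By \eqref{eq:locmax}, these functions obey the bound in Lemma~\ref{lem:rescale}. Along a subsequence they converge to entire functions satisfying
\[
|\Phi_j(w)|\le A^je^{\re(p\cdot w)},\qquad A=e^{v+\varphi(\xi_*)}.
\]
By Liouville's theorem, $\Phi_j=c_je^{p\cdot w}$, where $c_0=1$ and $|c_{\pm1}|\le A^{\pm1}$.

Lemma~\ref{lem:rescale} at $w=0$ gives $\mathbf 1_{\iota\ne0}\,c_{j+1}=\sigma_\iota c_j$ for $j=-1,0$. The case $j=0$ shows that $\sigma_0=0$, and that $\sigma_\iota=c_1$ for all $\iota\ge1$. The case $j=-1$ shows that $c_1c_{-1}=1$. Hence $|c_1|=A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

\step{Step 1: Convergence of the maxima.}
Let $\mathcal B$ have centre $\xi_0$ and radius $r$. Take
\[
\varphi(\xi)=K|\xi-\xi_0|^2+\re\big(\beta\cdot(\xi-\xi_0)\big),\qquad|\beta|\le1 .
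\]
The functions $u_\lambda(\cdot,s)$ are bounded above on $\mathcal B$. By compactness, their suprema over the concentric ball of radius $r/4$ are bounded below. So for large $K$, all maximizers lie in the ball of radius $r/2$, for every $\lambda$. Let
\[
\mathcal V=\big\{\log|\sigma(\xi,s,p)|-\varphi(\xi):\ \xi\in\mathcal B,\ p=2\partial\varphi(\xi),\ (\xi,p)\in\Lambda_s\big\}.
\]
The condition on $p$ reads $p-2K\overline{(\xi-\xi_0)}=\beta$. By Lemma~\ref{lem:dim} and Sard's theorem, it has countably many solutions in $\Lambda_s$ for almost every $\beta$. Fix such a $\beta=\beta_K$. Then $\mathcal V$ is countable. It is also closed, because $\sigma$ stays away from zero when the value is bounded.

Suppose that
\[
\liminf M_\lambda/\lambda<v<\limsup M_\lambda/\lambda .
\]
Then $M_\lambda-v\lambda$ is unbounded both above and below, so it has infinitely many local maxima. At these, \eqref{eq:locmax} holds, and Lemma~\ref{lem:max} gives $v\in\mathcal V$. A countable set contains no interval. Therefore $M_\lambda/\lambda$ converges to a limit $m_K$.

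\step{Step 2: Convergence of the functions.}
Any subsequential limit $u$ of $u_\lambda(\cdot,s)$ satisfies $\max_{\mathcal B}(u-\varphi)=m_K$. By upper semicontinuity,
\begin{equation}\label{eq:value}
u(\xi_0)=\lim_{K\to\infty}m_K .
\end{equation}
Thus all subsequential limits agree, and $u_\lambda(\cdot,s)\to u^s$.

Let $U$ be a subsequential limit on $\Xi\times\D$. Along a further subsequence, almost all slices converge to the slices of $U$. Hence $U(\cdot,s)=u^s$ for almost every $s$, and $U$ is unique.

\step{Step 3: The contact property.}
Let $u^s-\varphi$ have a local maximum at $\xi_*$. After adding $|\xi-\xi_*|^2$ to $\varphi$, we may assume that it is the only maximum in a ball $\mathcal B$ centred at $\xi_*$. Then $\xi_\lambda\to\xi_*$ and
\[
M_\lambda/\lambda\to v:=u^s(\xi_*)-\varphi(\xi_*).
\]
Given $\varepsilon>0$ and a large $\lambda'$, maximize $M_\lambda-v\lambda-\varepsilon|\lambda-\lambda'|$ over $\lambda$. Since $M_\lambda-v\lambda=o(\lambda)$, the maximum is attained at some $\lambda\sim\lambda'$. At that point $M_{\lambda\pm1}\le M_\lambda\pm v+\varepsilon$. Letting $\varepsilon\to0$ produces a sequence satisfying \eqref{eq:locmax}, and Lemma~\ref{lem:max} gives \eqref{eq:contact}.

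\step{Step 4: Dependence on $\lambda_0$.}
Return to the test function of Step 1. The set $\mathcal V$ does not depend on $\lambda_0$, and $m_K(\lambda_0)\in\mathcal V$ by Step 3. For large $N$ consider
\[
\lambda_0\longmapsto N^{-1}\max_{\mathcal B}\big(\log|H_{\lambda_0+N}(\cdot,s)|-N\varphi\big).
\]
By Proposition~\ref{prop:bound}, these functions are subharmonic and uniformly bounded above in the complex disc $|\lambda_0|<2$. On its real diameter $I$ they converge to $m_K$. Their regularized upper limit $m^*$ is subharmonic, and it equals $m_K$ on $I$ outside a polar set \cite[Section 3.4]{Ran}.

Take $c\notin\mathcal V$. The set $O=\{\lambda_0\in I:m^*(\lambda_0)<c\}$ is open in $I$. Since $\mathcal V$ is closed, there is $c'<c$ such that $m^*\le c'$ on $O$ outside a polar set. A segment with a polar set removed is not thin at its endpoints \cite[Section 3.8]{Ran}. So a component of $O$ has no endpoint in $I$, and $O$ is empty or equal to $I$.

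Such numbers $c$ are dense, so $m^*$ is constant on $I$. By \eqref{eq:value}, the value $u^s(\xi_0)$ is the same for almost all $\lambda_0$. Fubini's theorem gives the corresponding statement for $U$. \qed

\subsection{Proof of Theorem~\ref{thm:pluri}}

Call $s$ \emph{good} if $U(\cdot,s)=u^s$.

\step{Step 1: A typical point.}
The function $U$ lies in $W^{1,1}_{\mathrm{loc}}$, so it has a differential in the $L^1$ sense at almost every point $\zeta_0$. The sub-mean value inequality turns this into
\begin{equation}\label{eq:super}
U(\zeta)\le U(\zeta_0)+dU(\zeta_0)(\zeta-\zeta_0)+o(|\zeta-\zeta_0|).
\end{equation}
Thus a $C^1$ function touches $U$ from above at $\zeta_0$. If $s_0$ is good, then \eqref{eq:contact} applies with $p_0=2\partial_\xi U(\zeta_0)$.

By Lemma~\ref{lem:dim}, $\dim\Lambda\le d+1$. By Sard's theorem, for almost every $\zeta_0$ the set $\Lambda$ is, near each point above $\zeta_0$, the graph of a holomorphic map $p=\mathsf p(\zeta)$. Countably many such graphs suffice. For each of them the function
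\[
h=\log|\sigma(\zeta,\mathsf p(\zeta))|
\]
is pluriharmonic, and $dU=dh$ almost everywhere on $\{U=h\}$.

Hence at almost every $\zeta_0$ we have \eqref{eq:super}, together with $U(\zeta_0)=h(\zeta_0)$ and $dU(\zeta_0)=dh(\zeta_0)$, for the graph through $(\zeta_0,p_0)$.

\step{Step 2: The branch is locally constant.}
Choose $\varepsilon>0$ such that, over a neighbourhood of $\zeta_0$, the only points of $\Lambda$ with $|p-p_0|\le3\varepsilon$ lie on this graph. For small $r$, on the ball of radius $2r$ around $\zeta_0$ we have
\[
U\le h+\varepsilon r,\qquad|2\partial_\xi h-p_0|\le\varepsilon .
\]
Suppose that $U>h$ at a point $(\xi_1,s_1)$ of the ball of radius $r$, with $s_1$ good. On $|\xi-\xi_1|\le r$ put
\[
\varphi=h(\cdot,s_1)+\varepsilon r^{-1}|\xi-\xi_1|^2 .
\]
The function $u^{s_1}-\varphi$ is non-positive on the boundary, so it has a positive interior maximum. At that point $|2\partial\varphi-p_0|\le3\varepsilon$. Then \eqref{eq:contact} gives $u^{s_1}=h\le\varphi$ there, which is a contradiction.

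Thus $U\le h$ almost everywhere near $\zeta_0$, and hence everywhere near $\zeta_0$. Equality holds at $\zeta_0$, so $U=h$ nearby by the maximum principle. This shows that $\Omega_0$ has full measure.

On $\Omega_0$ we can apply \eqref{eq:contact} with $\varphi=U(\cdot,s)$, first for good $s$ and then for all $s$ by continuity. The function $f=\log\sigma(\zeta,2\partial_\xi U)$ has the stated properties. \qed

\section{Semi-classical limit of the BPZ equation}\label{sec:deformed}

Let $\mathsf M(E)$ be the monodromy of \eqref{eq:heun} around a circle in the annulus $|q|<|x|<1$. Define
\[
\mathcal D(\zeta,p_s)=\operatorname{tr}\mathsf M(a^2-p_s)-2\cos2\pi a .
\]
Then $E$ is a Floquet eigenvalue exactly when $\mathcal D(\zeta,a^2-E)=0$.

\begin{theorem}\label{thm:uniform}
On $\Omega_0\cap\{q\ne0\}$ we have $\mathcal D(\zeta,\partial_sf)=0$. On the complement of a nowhere dense analytic subset of this set, the statements of Theorem~\ref{thm:main}(2) on zeros and uniform convergence hold.
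\end{theorem}

We first locate the eigenvalues and pass to the limit in the BPZ equation.

\begin{lemma}\label{lem:floquet}
Every Floquet eigenvalue lies within $\sup|V|$ of the set $\{(a+k)^2:k\in\Z\}$, where the supremum is taken over the circle. Given $r<1$ and $\xi_*$, there are arbitrarily large $R$ such that $\mathcal D\ne0$ on $|p_s|=R$, for all $|q|\le r$ and all $\xi$ near $\xi_*$. The zeros in $|p_s|<R$ are the roots of a monic polynomial with coefficients holomorphic in $(\xi,q)$. Its discriminant does not vanish at $q=0$.
\end{lemma}

\begin{proof}
The eigenvalues are those of $(x\partial_x+a)^2-V$ on $L^2$ of the circle. The first term is a normal operator, which proves the first claim. For $a$ in a small ball, the moduli $|a+k|^2$ leave common gaps whose lengths tend to infinity. This gives the circles, and the argument principle gives the polynomial. At $q=0$ we have $\operatorname{tr}\mathsf M(E)=2\cos2\pi\sqrt E$. The roots are then simple, because $\im a\ne0$.
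\end{proof}

\begin{lemma}\label{lem:loop}
Let $\lambda_k\to\infty$ and $(\xi_k,s_k)\to\zeta_*$. Suppose that, for some constants $N_k$, the functions $H_{\lambda_k}(\xi_k,s_k+w/\lambda_k)/N_k$ converge locally uniformly to an entire function $\Phi(w)$ of exponential type. Then $\mathcal D(\zeta_*,\partial_w)\Phi=0$.
\end{lemma}

\begin{proof}
Since $H$ is even in $\mu_1$, we may assume that $\re\mu_1\le0$ at $\zeta_*$. Take \eqref{eq:bpz} with the potential at $\mu-\frac\hbar2\mathbf e_1$, so that $g=g_+$ has positive real part. Let $\chi=z^g(H+O(z^2))$ be the solution given by Lemma~\ref{lem:transport}.

Suppose first that $2g\notin\Z$. Proposition~\ref{prop:fusion} applies to $\chi_a$ and $\chi_{-a}$ with the same blocks, because $H$ is even in $a$. The $2\times2$ matrix of coefficients $C(\pm a,g_\pm)$ is invertible, since it relates two bases of solutions at $q=0$. By uniqueness of the Frobenius series, $\chi$ is therefore a linear combination of $\chi_a$ and $\chi_{-a}$. If $\mathsf M$ denotes continuation around the annulus, it follows that
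\begin{equation}\label{eq:loop}
(\mathsf M+\mathsf M^{-1}-2\cos2\pi a)\chi=0 .
\end{equation}
By continuity this also holds when $2g\in\Z$. It is the eigenvalue equation of the Verlinde loop operator; compare \cite{Tes}.

In the variable $w$, the operator $\hbar q\partial_q$ becomes $\partial_w$, and the potential tends to one that is independent of $w$. Let $\psi(z;E)=z^g(1+O(z^2))$ be the solution of \eqref{eq:heun} at $\zeta_*$. It is entire in $E$. By Lemma~\ref{lem:transport},
\[
\chi/N_k\to\psi(z;a^2-\partial_w)\Phi,
\]
also after continuation around the annulus.

For \eqref{eq:heun}, the operator $\mathsf M+\mathsf M^{-1}$ is multiplication by the trace. So \eqref{eq:loop} becomes
\[
\psi(z;a^2-\partial_w)\,\mathcal D(\zeta_*,\partial_w)\Phi=0 .
\]
Divide by $z^g$ and let $z\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

\step{Step 1: The accessory parameter.}
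Let $\zeta_*\in\Omega_0$. Take maximizers of $u_\lambda-\re f-|\zeta-\zeta_*|^2$ over a small ball. They tend to $\zeta_*$. Rescale the block around them in the variable $s$. As in Lemma~\ref{lem:max}, the limit is $\exp(w\,\partial_sf(\zeta_*))$. Lemma~\ref{lem:loop} gives $\mathcal D(\zeta_*,\partial_sf)=0$.

\step{Step 2: The roots are generically simple.}
By Lemma~\ref{lem:floquet}, $\partial_sf$ is a simple zero of $\mathcal D$ outside a nowhere dense analytic set. We claim the same for the zero $\partial_af$ of $T_0$.

Suppose instead that this zero is multiple on an open set. Starting from a generic point, continue the root $\partial_sf$ along a path in $q$ that avoids the zeros of the discriminant and ends near $q=0$. This works for all nearby $\xi$, and integration continues $f$ as well. At the end of the path $E=(a+k)^2+O(q)$ for some $k\in\Z$. Hence
\[
\partial_af=-2ks+\omega(\xi,q),
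\]
with $\omega$ holomorphic at $q=0$. The equations $T_0=\partial_{p_a}T_0=0$ persist along the path.

Let $q\to0$ and keep the lowest power of $q$ in $T_0(\zeta,-2ks+\omega)$. We find that $\omega(\xi,0)$ is a multiple zero of
\begin{align*}
&\ell_{k-\frac12}e^{-\omega/2}+\ell_{k+\frac12}e^{\omega/2}&&\text{(sphere)},\\
&2\ell_k-\ell_{k-\frac12}e^{-\omega/2}-\ell_{k+\frac12}e^{\omega/2}&&\text{(torus)},
\end{align*}
where the $\ell_n$ are taken at $\hbar=0$. On the sphere this forces $\ell_{k\pm\frac12}\equiv0$, which is false. On the torus it forces $\ell_k^2\equiv\ell_{k-\frac12}\ell_{k+\frac12}$. This is also false, because the two sides have degrees $8k^2$ and $8k^2+2$ in $\mu_1$. The claim follows.

Let $\zeta_*$ be a point where both zeros are simple, and put $\mathbf p=\partial_\zeta f(\zeta_*)\in\C^{d+1}$. The functions $\mathcal D$, $\sigma_0$ and $\sigma_\iota-\sigma_1$ for $\iota\ge1$ vanish at $\mathbf p$. By \eqref{eq:span} their differentials span, so they generate the maximal ideal at $\mathbf p$.

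Power series that converge on the polydisc of radius $2\varepsilon$ act, as series in $\partial_w$, on entire functions of exponential type at most $\varepsilon$. For small $\varepsilon$ we conclude the following.

\smallskip
$(*)$ \emph{If $|\Phi(w)|\le e^{\varepsilon|w|}$ on $\C^{d+1}$, and $e^{\mathbf p\cdot w}\Phi$ is annihilated by the operators with symbols $\mathcal D$, $\sigma_0$ and $\sigma_\iota-\sigma_1$, then $\Phi$ is constant.}

\step{Step 3: Absence of zeros.}
Let $\zeta_k\to\zeta_*$ and $\lambda_k\to\infty$, and put $A_k=H_{\lambda_k}e^{-\lambda_kf}$. Let $\zeta_k'$ maximize
\[
\log|A_k(\zeta)|-\varepsilon\lambda_k|\zeta-\zeta_k|
\]
over a small ball around $\zeta_*$. Since $\lambda_k^{-1}\log|A_k|\to0$ in $L^1$, we have $\zeta_k'\to\zeta_*$ and $\log|A_k(\zeta_k')|=o(\lambda_k)$. Set
\[
w_k=\lambda_k(\zeta_k'-\zeta_k),\qquad\Phi_k(w)=A_k(\zeta_k'+w/\lambda_k)/A_k(\zeta_k').
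\]
By maximality,
\[
\log|\Phi_k(w)|\le\varepsilon\big(|w_k+w|-|w_k|\big)\le\varepsilon|w| .
\]
By Lemmas~\ref{lem:rescale} and~\ref{lem:loop}, every limit of $\Phi_k$ satisfies the hypothesis of $(*)$. Hence $\Phi_k\to1$ locally uniformly.

Taking $w=-w_k/\max(1,|w_k|)$ in the inequality shows that $w_k\to0$. Therefore
\[
A_k(\zeta_k)/A_k(\zeta_k')=\Phi_k(-w_k)\to1 .
\]
In particular, $A_k(\zeta_k)\ne0$ for large $k$, and $\lambda_k^{-1}\log|A_k(\zeta_k)|\to0$.

The sequences were arbitrary. So the block eventually has no zeros on a compact set of such points, and $u_\lambda\to\re f$ uniformly there. The derivatives of these pluriharmonic functions converge as well. \qed

\section{Asymptotics as $\tau\to i\infty$ and proofs of the main theorems}\label{sec:cusp}

\begin{proposition}\label{prop:cusp}
For $\xi$ in a compact subset of $\Xi$ there is $r_0>0$ with the following property. For all large real $\lambda$ the block has no zeros in $|q|\le r_0$, and $\lambda^{-1}\log H_\lambda\to f_0$ uniformly there.
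\end{proposition}

\begin{proof}
Let $\langle\cdot\rangle$ denote the diagonal part $i=j$ of a series in $x,y$. With the potential at $\mu-\frac\hbar2\mathbf e_1$, write
\[
\chi_a=x^a\exp\Big(\frac1\hbar\int_0^qe_\hbar(q')\frac{dq'}{q'}\Big)\phi,\qquad\langle\phi\rangle=1 .
\]
Let $D$ multiply $x^iy^j$ by $D_{ij}$. Then \eqref{eq:bpz} is equivalent to
\[
e_\hbar=\langle V\phi\rangle,\qquad\phi=1+D^{-1}\big(V\phi-\langle V\phi\rangle\phi\big).
\]
Here $D$ is inverted only on off-diagonal terms, where $|D_{ij}|\ge2\im a$.

Consider the algebra of series that converge absolutely at $x=y=\varrho$. The norm of $V$ tends to zero with $\varrho$. So for small $\varrho$ the equation for $\phi$ is a contraction on $\|\phi-1\|\le1$, uniformly in $0\le\hbar\le1$. The coefficients of the solution are continuous at $\hbar=0$, where $a^2-e_0$ is the Floquet eigenvalue with $k=0$. Thus $e_\hbar\to q\partial_qf_0$ locally uniformly in $|q|<\varrho^2$.

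The function $x^a\phi$ solves \eqref{eq:bpz} with $V-e_\hbar$ in place of $V$. Continue it from $x=\varrho/2$ to a neighbourhood of $x=1$, and repeat Steps 2 and 3 of the proof of Proposition~\ref{prop:bound}. We find that
\[
H\exp\Big(-\frac1\hbar\int_0^qe_\hbar(q')\frac{dq'}{q'}\Big)
\]
is bounded uniformly in $\hbar$ on a fixed disc. It equals $1$ at $q=0$. By the Schwarz lemma it lies within $\frac12$ of $1$ on a smaller fixed disc.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (1) is Theorem~\ref{thm:exist}. Let $\Omega$ be the union of the set given by Theorem~\ref{thm:uniform} and the neighbourhood of $\Xi\times\{0\}$ given by Proposition~\ref{prop:cusp}. It is open, and it has full measure by Theorem~\ref{thm:pluri}. Parts (2) and (3) follow from Theorem~\ref{thm:uniform} and Proposition~\ref{prop:cusp}. Part (4) restates the equations $\sigma_0=0$ and $e^f=\sigma_1$ of Theorem~\ref{thm:pluri}. \qed

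\begin{corollary}\label{cor:real}
Restrict each component of $\xi$ to a real line in $\C$, for instance $a\in i\R_{>0}$ and $\mu_j\in\R$ or $i\R$. Then $u_\lambda\to U$ in $\loc$ of the product of these lines with $\D$.
\end{corollary}

\begin{proof}
In one variable, $\loc$ convergence of subharmonic functions implies convergence of their integrals over segments \cite[Theorem 3.2.13]{Hor}. Integrate $u_\lambda$ over a segment in the first variable. The resulting functions are plurisubharmonic in the other variables. Along subsequences they converge almost everywhere, and hence they converge in $\loc$.

Repeating this, we see that the integrals of $u_\lambda$ over a product of segments and a disc converge to the integral of $U$. Also $\limsup u_\lambda\le U$ everywhere, and the $u_\lambda$ are locally bounded above. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}

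Subsequential limits $u$ exist by Corollary~\ref{cor:rec}. They equal $\re f_0$ near $q=0$ by Proposition~\ref{prop:cusp}. The measures $\lambda^{-1}\mathsf Z_\lambda$ converge to $\frac1{2\pi}\Delta u$. For almost every $\xi$ the slice of $\Omega$ has full measure in $\D$, and then $u=U(\xi,\cdot)$ along the whole progression.

We work in the coordinate $s$. Rescaling at maximizers and applying Lemma~\ref{lem:loop}, we obtain
\begin{equation}\label{eq:touch}
\mathcal D(\xi,s,2\partial\varphi(s))=0\quad\text{whenever $u-\varphi$ has a local maximum at $s$, with $\varphi\in C^1$ near $s$.}
\end{equation}

\step{Step 1: The limit is Lipschitz.}
Take concentric closed discs of radii $r$ and $3r$, and a large $R$ from Lemma~\ref{lem:floquet}. For $s_1$ in the smaller disc, maximize $u(s)-R|s-s_1|$ over the larger one.

The maximum is not on the boundary if $R$ is large, uniformly in $s_1$. To see this, compare with a point within $r/2$ of the centre at which $u$ is finite. By \eqref{eq:touch}, the maximum is not at an interior point $s\ne s_1$ either. So it is at $s_1$, and $u$ is $R$-Lipschitz on the smaller disc.

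\step{Step 2: The limit is semiconvex.}
Work in a small disc that avoids the zeros of the discriminant. There the zeros of $\mathcal D$ in $|p_s|<R$ are $2\partial h_1,\dots,2\partial h_N$, where the $h_j$ are harmonic and have pairwise separated gradients. Let
\[
u^\varepsilon(s)=\max_{s'}\big(u(s')-|s-s'|^2/2\varepsilon\big).
\]
This function is semiconvex. At a point of differentiability, \eqref{eq:touch} gives $\nabla u^\varepsilon=G_j$ for some $j$, where $G_j$ solves
\[
G_j(s)=\nabla h_j(s+\varepsilon G_j(s)).
\]
The maps $G_j$ are Lipschitz uniformly in small $\varepsilon$. So the absolutely continuous part of the Hessian of $u^\varepsilon$ is uniformly bounded. The singular part is non-negative by semiconvexity.

Letting $\varepsilon\to0$, we find that $u$ is semiconvex, and that $\nabla u\in\{\nabla h_1,\dots,\nabla h_N\}$ almost everywhere.

\step{Step 3: The density of zeros.}
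By Step 2, $\nabla u$ has locally bounded variation. Since the $\nabla h_j$ are separated, the sets $\{\nabla u=\nabla h_j\}$ have locally finite perimeter. The $h_j$ are harmonic, so $\Delta u$ is carried by the reduced boundaries of these sets, which are rectifiable \cite[Chapters 3 and 4]{AFP}.

The jump of a gradient is normal to the jump set, and $\Delta u\ge0$. Hence the density of $\Delta u$ with respect to $|ds|$ is
\[
|\nabla h_j-\nabla h_k|=|E^+-E^-| .
\]
The isolated zeros of the discriminant carry no mass, because $u$ is Lipschitz. This proves (1).

\step{Step 4: Existence of zeros.}
Suppose that $u$ or $U(\xi,\cdot)$ is harmonic in $|q|<r\le\frac12$. Then $f_0$ extends holomorphically to this disc, and $E=a^2-q\partial_qf_0$ remains a Floquet eigenvalue. Lemma~\ref{lem:floquet}, with the circle $|x|=\frac34$, gives
\[
\re E\ge-C(1+|\xi|^2).
\]
We have $E(0)=a^2$ and $E'(0)=-f_1$. Carath\'eodory's inequality therefore yields $r|f_1|\le C(1+|\xi|^2)$, with an absolute constant $C$.

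Finally, if $\lambda^{-1}\mathsf Z_\lambda(|q|<r)$ tends to zero along a sequence, then a subsequential limit $u$ is harmonic in the disc. This proves (2). \qed

\appendix

\section{Prefactors of the deformed blocks}\label{app}

We record the normalizations behind Proposition~\ref{prop:fusion}. Constant factors are omitted.

On the torus, the two-point block with a degenerate field is
\[
\theta_1^{\hbar/2}\,\eta^{-1-3\hbar/2}\,q^{-a^2/\hbar}\,\chi_a,
\]
where the odd theta function $\theta_1$ is evaluated at the position of that field. Since $\theta_1\sim\eta^3z$ as $z\to0$, the leading coefficients carry the factor $q^{-a^2/\hbar}\eta^{-1}$ of \eqref{eq:Ht}.

On the sphere, put $\gamma_j=4\mu_j^2-\frac14$. Consider the function $\Psi$ of \cite[(2.9)--(2.11)]{FLNO}, whose $b^{-2}$ is our $\hbar$. It equals
\[
\Psi=\big(\eta^{\gamma_1}\theta_2^{\gamma_2}\theta_4^{\gamma_3}\theta_3^{\gamma_4}\big)^{1/\hbar}\,q^{-a^2/\hbar}\,\chi_a,\qquad2\eta^3=\theta_2\theta_3\theta_4 .
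\]
The factor in brackets removes the mean value of their potential. As $z\to0$, the distance from the degenerate field to $t$ behaves as $t(1-t)\theta_3^4z^2$. Substituting these expressions in \cite[(2.9)]{FLNO} gives the prefactor in \eqref{eq:Hs}, with $\mu_1$ replaced by $\mu_1\pm\hbar/2$.

\end{document}
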